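\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eK}{\mathbf K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\bf Exact Critical Temperatures and Coherent Anomaly\\ of Variational Mean--Field Theories on Open Ising Strips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We solve an infinite sequence of variational mean--field theories for the square lattice Ising model. The test--systems are open strips of width $M$ with row--dependent couplings and a boundary field. Frischat and K\"uhn found that such strips produce a spurious singularity when they are optimized with the Peierls--Bogoliubov inequality. We optimize them with the Rayleigh--Ritz inequality instead, and prove that the optimum is unique and has a single transition. Its temperature $T_M$ is given, for every $M$, by Ramanujan's class invariant $g_{16M+2}$. The cases $M=1,2$ are the critical temperatures of Bethe and of Kramers and Wannier. It follows that $T_M-T_c$ decays as $e^{-\pi\sqrt M}$, with an explicit amplitude. The maximal error of the reduced free energy is of exact order $\sqrt M e^{-2\pi\sqrt M}$. We also prove the coherent anomaly of the magnetization. It yields $\beta=1/8$ and carries a logarithmic correction.
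\end{abstract}

\section{Introduction}

A single mean--field theory has the wrong critical exponents, but a sequence of them may reveal the right ones. This is the idea of Suzuki's coherent anomaly method (CAM) \cite{Suz}: as the approximate critical temperatures $T_M$ approach $T_c$, the amplitudes of the classical singularities should diverge as powers of $T_M-T_c$. Ideally, such a sequence derives from a variational principle, so that each member also bounds the free energy.

Frischat and K\"uhn \cite{FK} studied sequences of this kind for the 2--$d$ Ising model. They used the Peierls--Bogoliubov (PB) inequality and strips of width $M$. For closed strips, finite--size scaling gave a coherent anomaly, but with the slow convergence $T_M-T_c\sim M^{-4/7}$. For open strips, which are optimal in the PB sense, $T_M$ tends to about $2.64\,J$ and not to $T_c\approx2.27\,J$.

Several other sequences are available. Cluster variation approximants \cite{Kik} have recently been computed for large clusters, and show power laws in the cluster size \cite{Vot}. The scheme of Lipowski and Suzuki \cite{LS,PS} even reproduces $T_c$ exactly. It rests on a self--consistency condition, however, and not on a bound. The most accurate bounds come from the Rayleigh--Ritz inequality for the transfer matrix. This approach was initiated by Kramers and Wannier \cite{KW} and extended to matrix product vectors by Baxter \cite{Bax}.

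The earlier work closest to ours is that of Tsang \cite{Tsa}. She reduced Baxter's equations for the zero field Ising model to a small nonlinear system, and found numerically a rapid convergence and a crossover scaling law. The subject has since become finite--entanglement scaling \cite{Tag,Hod}. Its mean--field critical points are located numerically \cite{Liu} and analysed with a scaling hypothesis. To our knowledge, no formula is known for the critical temperatures of a convergent variational sequence for this model, and its coherent anomaly has not been proved.

In the present paper we obtain both. We take the open strips of \cite{FK}, with their row--dependent couplings and boundary field $h_1\ge0$, and insert them into the Rayleigh--Ritz inequality. Let $f_M^{mf}$ be the best resulting upper bound on the free energy density $f$. Put $K=J/T$ and $t_M=(T_M-T_c)/T_c$. We write $\simeq$ if a ratio tends to one, and $\asymp$ if it lies between positive constants independent of $M$. Our results, all in zero external field, are as follows.

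\medskip\noindent
(i) {\it For every $M\ge1$ and $T>0$ the optimal parameters are unique. The boundary field is non--zero precisely for $T<T_M$, where $T_M$ is the solution above $T_c$ of}
\begin{equation}
\frac{2\sinh 2K}{\cosh^2 2K}=\left(\frac{g^{12}-1}{g^{12}+1}\right)^{2},\qquad g=g_{16M+2}\,.
\label{main}
\end{equation}
{\it Here $g_n=2^{-1/4}e^{\pi\sqrt n/24}\prod_{j\ge1}(1-e^{-(2j-1)\pi\sqrt n})$ is Ramanujan's class invariant \cite{Ram}. In particular,}
\begin{equation}
t_M\simeq\frac{2\sqrt2}{K_c}\;e^{-\pi\sqrt{M+1/8}}\qquad(M\to\infty).
\label{rate}
\end{equation}
(ii) {\it The error of the bound satisfies}
\begin{equation}
\sup_{T>0}\ (f_M^{mf}-f)/T\ \asymp\ \sqrt M\,e^{-2\pi\sqrt M}.
\label{free}
\end{equation}
(iii) {\it For all large even $M$, the magnetization of the central row behaves for $T\uparrow T_M$ as}
\begin{equation}
m_M\simeq\bar m_M\Big(\frac{T_M-T}{T_c}\Big)^{1/2},\qquad
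\bar m_M\asymp t_M^{-3/8}\,\big(\log t_M^{-1}\big)^{1/4}.
\label{cam}
\end{equation}

Some of the ingredients are known. Test--vectors with layer--dependent couplings were used numerically for quantum spin systems in \cite{Bea}. Errors of the type $e^{-c\sqrt M}$ are familiar from Newman's work on rational approximation \cite{New}. They are also suggested by the heuristic estimates for free fermion matrix product states in \cite{FC}.

The paper is organized as follows. In Sec.~2 we reduce the variational problem to one for a polynomial, show that its solution equioscillates, and derive the critical condition. In Sec.~3 we solve this condition exactly and then derive (ii) and (iii). Sec.~4 discusses the results.

\section{Rayleigh--Ritz approximants for the 2--$d$ Ising model}

\subsection{Test--vectors based on open strips}

Consider periodic rows of even length $N$. Let $O_j=\sum_i\sigma^x_i$ for odd $j$ and $O_j=\sum_i\sigma^z_i\sigma^z_{i+1}$ for even $j$. Define $K^*$ by $e^{-2K^*}=\tanh K$. The transfer matrix may be taken as $(2\sinh2K)^{N/2}V$, with
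\[
V=e^{aO_M/2}\,e^{a'O_{M+1}}\,e^{aO_M/2},
\]
where $(a,a')=(K,K^*)$ for even $M$ and $(K^*,K)$ for odd $M$. With $|+\rangle$ the row of up spins, our test--vector is
\[
\psi=e^{a_MO_M}\cdots e^{a_1O_1}|+\rangle,\qquad 0<a_1\le\infty,\quad 0<a_2,\dots,a_M<\infty .
\]
The Rayleigh--Ritz inequality gives
\begin{equation}
f\le\phi_M:=-\frac T2\log(2\sinh2K)-T\lim_{N\to\infty}\frac1N\log\frac{\langle\psi,V\psi\rangle}{\langle\psi,\psi\rangle}\,,
\label{RR}
\end{equation}
and $f_M^{mf}$ is the minimum of $\phi_M$ over the $a_j$.

Up to elementary factors, the numerator in (\ref{RR}) is the partition function of a reflection symmetric open strip of width $M$. The denominator is that of a strip of width $M-1$. The boundary field is given by $\tanh(h_1/T)=e^{-2a_1}$, so $a_1=\infty$ means $h_1=0$. The other $a_j$ determine the longitudinal and transverse couplings. For $M=2$, $\psi$ is the test--vector of \cite{KW}.

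We may add to $\psi$ its spin reversed image. Indeed, the cross terms are non--negative and, by the Schwarz inequality, no larger than the diagonal ones. The Jordan--Wigner transformation \cite{SML} then factorizes the problem into real planes, one for each $k=\pi/N,3\pi/N,\dots<\pi$. In each plane $O_j$ acts as $4e_je_j^T-2$. The unit vectors $e_j$ depend only on the parity of $j$ and have scalar product $e_0\cdot e_1=s:=\sin(k/2)$. The initial vector is $e_0$.

With $\tau_j=e^{-4a_j}$ we thus have $\psi\propto p_Me_M+q_Me_{M+1}$, where
\begin{equation}
p_j=(1-\tau_j)\,s\,p_{j-1}+q_{j-1},\qquad q_j=\tau_jp_{j-1},\qquad p_0=1,\quad q_0=0 .
\label{rec}
\end{equation}
The polynomial $p_j(s)$ has degree $j$ and the parity of $j$. Let $u$ be the slope of $\psi$ relative to the axis $e_M$. Then
\begin{equation}
G:=u\tan\frac k2=\frac{s\,q_M}{p_M+s\,q_M}\,.
\label{G}
\end{equation}

The eigenvalues of $V$ in the plane are $e^{\pm\gamma}$. We use the notation
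\begin{gather*}
\gamma_0=2(K^*-K),\qquad\gamma_\pi=2(K^*+K),\qquad
\Delta=\cosh\gamma_0-1=\frac{\cosh^22K}{\sinh2K}-2,\\
c=\cos k,\qquad y=\cosh\gamma=2+\Delta-c,\qquad w=e^{-\gamma},\qquad E=\tanh\frac\gamma2,\qquad x=E^2 ,
\end{gather*}
and $E_{0}=\tanh(\gamma_{0}/2)$, $E_{\pi}=\tanh(\gamma_{\pi}/2)$. Thus $E_0$ has the sign of $T-T_c$, and $E$ runs from $|E_0|$ to $E_\pi$. Note that
\[
s^2=\frac x{1-x}-\frac\Delta2,\qquad
\tan^2\frac k2=C_0^2\,\frac{x-E_0^2}{E_\pi^2-x},\qquad C_0:=\Big(\frac{1-E_\pi^2}{1-E_0^2}\Big)^{1/2}<1 .
\]

The leading eigenvector has slope $u_\infty>0$, with $u_\infty^2=(e^\gamma-V_{11})/(V_{11}-e^{-\gamma})$ and $V_{11}=e^{2a}(\cosh2a'-c\sinh2a')$. The expression $(1-x)(e^\gamma-V_{11})$ is quadratic in $E$ and vanishes at $\gamma=2(a\pm a')$. Hence
\[
u_\infty^2=\Big(\frac{E+E_0}{E-E_0}\Big)^{(-1)^M}\frac{E_\pi-E}{E_\pi+E}\,.
\]
Let $R=(u_\infty-u)/(1+uu_\infty)$ be the tangent of the angle between $\psi$ and this eigenvector. The Rayleigh quotient in the plane, and the error of the bound, are
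\begin{equation}
\lambda=\frac{w^{-1}+wR^2}{1+R^2},\qquad
\cE:=\frac{\phi_M-f}T=\frac1{2\pi}\int_0^\pi\log\frac{1+R^2}{1+w^2R^2}\,dk .
\label{err}
\end{equation}

To simplify $R$, define a rational function $D(x)$ by
\begin{equation}
\frac{C_0}G=1+\frac{E_\pi+E_0}{D-E_0}\quad(M\text{ odd}),\qquad
\frac{C_0}G=1+(E_\pi-E_0)\frac{D-E_0}{x-E_0^2}\quad(M\text{ even}).
\label{D}
\end{equation}
Counting degrees in (\ref{G}) shows that $D=A_e/A_o$, where $A(E)=A_e(x)+EA_o(x)$ is a real polynomial of degree at most $M$. At fixed $k$, $R$ is a M\"obius function of $D$. It vanishes at $D=E$ and is infinite at $D=-E$. It equals $u_\infty$ at $D=E_0$ for odd $M$, and at $D=\infty$ for even $M$. In both cases, therefore,
\begin{equation}
R^2=\frac{E+E_0}{E-E_0}\;\frac{E_\pi-E}{E_\pi+E}\;B(E)^2,\qquad
B(E)=\frac{A(-E)}{A(E)}=\prod_j\frac{\mu_j-E}{\mu_j+E}\,,
\label{R}
\end{equation}
where the $-\mu_j$ are the roots of $A$.

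\subsection{The minimization conditions}

Let us first minimize $\cE$ over {\it all} real polynomials $A$ of degree at most $M$. The integrand in (\ref{err}) increases strictly with $R^2$. Now $|B|$ is lowered pointwise if $\mu_j$ is replaced by $|\mu_j|$, and again if it is moved to the nearest point of $[\,|E_0|,E_\pi]$. It is also lowered by an additional factor with $\mu>0$. So the minimum exists, and every minimizer has $M$ positive $\mu_j$ in that interval. We order them increasingly.

Put $\mu_j=\tanh(\nu_j/2)$. Then
\begin{equation}
\frac{\partial\log R^2}{\partial\nu_j}=-\frac{2\sinh\gamma}{y-\cosh\nu_j}\,.
\label{dnu}
\end{equation}
If $\mu_j$ is an end point, this has a fixed sign, and moving $\mu_j$ inwards lowers $\cE$. The argument fails only if the move uncovers the pole of (\ref{R}) at $E=E_0>0$. A minimizer is thus of one of two types:
\begin{itemize}
\item {\it ordered}: all $\mu_j$ are interior;
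\item {\it paramagnetic}: $\mu_1=E_0>0$, and the others are interior.
\end{itemize}

Both types are realized by strips. To see this we expand in a continued fraction, as in the construction of optimal finite difference grids \cite{IDK}. Since $A$ has negative roots, the Hermite--Biehler theorem \cite{Gan} shows that $D$ has degree $[M/2]$ and the form
\[
D=\alpha+\alpha'x+\sum_i\frac{\alpha_ix}{x+x_i},\qquad\alpha,\alpha_i,x_i>0,\quad\alpha'\ge0 .
\]
Moreover $D(E_0^2)-E_0=A(-E_0)/A_o(E_0^2)$ is positive for the ordered type and zero for the paramagnetic type. By (\ref{D}), $\im G\ge0$ for $\im x>0$, and $0\le G\le C_0$ for $E_0^2\le x\le1$. As a function of $s^2$, the quantity $G/(1-G)$ therefore has non--negative imaginary part in the upper half plane, and is finite and non--negative on $[0,\infty]$. The required ratio $q_M/p_M$ thus has the form
\[
\frac{G}{s(1-G)}=\sum_i\frac{\beta_i\,s}{s^2+s_i^2},\qquad\beta_i>0,\quad s_i\ge0 .
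\]
By (\ref{D}), its degree in $s$ is $M$ for the ordered type and $M-1$ for the paramagnetic type.

The reciprocal of such a function is a positive multiple of $s$, plus a function of the same form whose degree is lower by one. By (\ref{rec}), this step determines a unique $\tau_M\in(0,1)$, and it can be repeated. It ends with $\tau_1>0$ for the ordered type and $\tau_1=0$ for the paramagnetic type. Hence the minimum over polynomials gives $f_M^{mf}$, and the two types correspond to $h_1>0$ and $h_1=0$.

We now solve the stationarity conditions for the ordered type. Put $Y=(\lambda+\lambda^{-1})/2$ and $\rho=wR^2$, and define
\begin{equation}
\eps(k):=y-Y=\frac{(e^\gamma-\lambda)(\lambda-e^{-\gamma})}{2\lambda}=\frac{2\sinh^2\gamma}{2y+\rho+\rho^{-1}}\,.
\label{eps}
\end{equation}
As a function of $\rho$, this increases up to $\rho=1$, where it takes its maximum $y-1$.

By (\ref{rec}), $\cN_0=\langle\psi,\psi\rangle$ and $\cN_1=\langle\psi,V\psi\rangle$ are polynomials in $c$ of exact degrees $M$ and $M+1$, positive on $[-1,1]$. Likewise $\det(\psi,V\psi)=\Pi(c)\sin k$, where $\Pi$ has degree $M$ and vanishes at the points $E=\mu_j$. In these terms
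\[
\eps=\frac{\Pi^2\sin^2k}{2\cN_0\cN_1}\,.
\]
From (\ref{err}), $2\pi\,d\cE=\int(\eps/\sinh\gamma)\,d\log R^2\,dk$. Since $A(E)$ and $A(-E)$ are coprime, varying $A$ produces $d\log R^2=Q(c)\sinh\gamma/\Pi(c)$ with an arbitrary polynomial $Q$ of degree less than $M$. Stationarity therefore says that $\Pi$ is the $M$--th orthogonal polynomial for the weight $\sin^2k\,dk/(\cN_0\cN_1)$.

This polynomial is given by the Bernstein--Szeg\H{o} theorem \cite[Thm.~2.6]{Sze}. Let $\cN(c)$ be positive on $[-1,1]$ and of degree $l<2M+2$. Write $\cN=|P(z)|^2$ with $z=e^{ik}$, where $P$ is real, of degree $l$, and has no zeros in $|z|\le1$. The theorem states that the $M$--th orthogonal polynomial for $\sin^2k\,dk/\cN$ is proportional to $\im[z^{M+1}P(1/z)]/\sin k$. In our case $l=2M+1$, and we obtain
\begin{equation}
\eps(k)=\delta\,\sin^2\Theta(k),\qquad e^{2i\Theta}=b(z):=z^{2M+2}\,\frac{P(1/z)}{P(z)}\,,
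\label{equi}
\end{equation}
with a constant $\delta>0$, which we call the level. Since $b$ is a Blaschke product, $\Theta'>0$, and $\Theta$ rises from $0$ to $(M+1)\pi$. So $\eps$ {\it equioscillates}: it reaches $\delta$ at $M+1$ points $k_i$, at which $B$ alternates in sign.

This implies the following comparison principle. {\it If $\tilde B$ has $M$ zeros in $[\,|E_0|,E_\pi]$ and $\max\tilde\eps\le\delta$, then $\tilde B=B$.}

To prove it, note that $\rho\ge1$ can occur only for $0<E_0<E<\mu_1$. There $\rho$ decreases with $k$, so that $\eps'>0$ by (\ref{eps}) as long as $\rho\ge1$. Hence $\rho(k_i)<1$ and $\delta<y(k_i)-1$. We also have $\tilde\rho(k_i)<1$. Otherwise, as $\tilde\rho(\pi)=0$, there would be a $k\ge k_i$ with $\tilde\rho=1$, and there $\tilde\eps=y-1>\delta$. It follows that $|\tilde B|\le|B|$ at all $k_i$, so $B-\tilde B$ alternates weakly in sign at $M+1$ points. But its numerator is $E$ times a polynomial in $x$ of degree less than $M$. It must therefore vanish.

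In particular, there is at most one ordered stationary point, and its level is the minimum of $\max_k\eps$ over the $\mu_j$. For $T\le T_c$ the paramagnetic type does not exist, so the minimizer is unique and ordered.

\subsection{The critical condition}

Let $T>T_c$. Setting $\mu_1=E_0$ in (\ref{R}) reverses the sign of $E_0$ and removes one factor of $B$. The paramagnetic problem is thus the ordered problem of order $M-1$ at the dual temperature. It has a unique solution, which obeys (\ref{equi}) with $\Theta(\pi)=M\pi$. Denote its level by $\delta_p(T)$. We claim that
\begin{equation}
h_1>0\quad\Longleftrightarrow\quad\delta_p>\Delta .
\label{crit}
\end{equation}

Suppose first that the minimizer is ordered, with level $\delta$. Then $\rho$ falls from $\infty$ to $0$ and passes through $1$ at some $k>0$. Hence $\delta>\Delta$. The comparison principle gives $\delta_p>\delta$.

For the converse, perturb the paramagnetic solution by taking $\nu_1=\gamma_0+\eta$ with small $\eta>0$. This multiplies $R$ by $1-\eta\,(1+O(\eta))\sinh\gamma/(1-c)$. The unperturbed $R$ vanishes linearly at $k=0$, and its slope follows from (\ref{eps}) and (\ref{equi}). The perturbed $R$ has a pole of strength
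\begin{equation}
r:=\lim_{k\to0}k|R|\simeq\eta\,\Theta'(0)\,(2\delta_pe^{\gamma_0})^{1/2}.
\label{r}
\end{equation}
Thus $R^2$ changes by a cross term, which is uniformly $O(\eta)$, and by a positive term of order $\eta^2/k^2$. We add these in turn and use dominated convergence, rescaling $k$ by $r$ for the second. Up to $o(\eta)$, the change of $\cE$ is
\begin{equation}
-\frac{\eta\delta_p}\pi\int_0^\pi\frac{\sin^2\Theta}{1-c}\,dk
+\frac1{2\pi}\int_0^\infty\log\frac{k^2+r^2}{k^2+e^{-2\gamma_0}r^2}\,dk
\;=\;\eta\,\Theta'(0)\big(\sqrt{\delta_p\Delta}-\delta_p\big).
\label{stab}
\end{equation}
Here the second integral equals $\pi r(1-e^{-\gamma_0})$. For the first we used that the mean of $|1-b|^2/|1-z|^2$ on the unit circle is $b'(1)=2\Theta'(0)$. If $\delta_p>\Delta$, then (\ref{stab}) is negative and the minimizer must be ordered. This proves (\ref{crit}), and with it uniqueness at all temperatures.

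The paramagnetic solution has $R^2\le(E_\pi-E)/(E_\pi+E)\le w$, so $\delta_p\le1/2$ by (\ref{eps}). Being a minimax value, $\delta_p$ is continuous on $T\ge T_c$. Hence $\delta_p-\Delta$ is positive at $T_c$ and negative at high temperatures. To prove (i), it remains to show that $\delta_p=\Delta$ implies (\ref{main}), which has only one solution above $T_c$.

\section{Finite--size analysis of the approximants}

\subsection{The mean--field critical temperatures}

Take the paramagnetic solution at a temperature where $\delta_p=\Delta\le1/2$. Then (\ref{equi}) is an identity between rational functions of $z$,
\begin{equation}
Y=\tfrac12(\lambda+\lambda^{-1})=y+\tfrac\Delta4\,(b+b^{-1}-2).
\label{surf}
\end{equation}
Put $\zeta=\frac\Delta8(\lambda-\lambda^{-1})(b^{-1}-b)$. For each $y$, the point $(Y,\zeta)$ lies on the elliptic curve
\begin{equation}
\zeta^2=(Y^2-1)(Y-y)(Y-y+\Delta).
\label{curve}
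\end{equation}
We shall eliminate the unknown functions $\lambda$ and $b$ by applying Cauchy's theorem to the Abelian integral
\[
v(y)=\int_{(1,0)}^{(Y,\zeta)}\frac{dY}\zeta\,.
\]
This is the classical method of normal functions, due to Poincar\'e and Lefschetz.

We identify the half plane $\im y>0$ with the upper half of the disc $|z|<1$. The curve (\ref{curve}) degenerates only at $y=\pm1$ and $y=\pm1+\Delta$, so any branch of $v$ is holomorphic in the half plane. At each of these four points just two branch points collide, and $v$ grows at most logarithmically. Elsewhere it is continuous up to the real axis.

For real $y$, let $Y_1<\dots<Y_4$ be the branch points, and put
\[
\omega=\int_{Y_1}^{Y_2}\frac{dY}{|\zeta|}=\int_{Y_3}^{Y_4}\frac{dY}{|\zeta|},\qquad
\omega'=\int_{Y_2}^{Y_3}\frac{dY}{|\zeta|}\,.
\]
The periods are $2i\omega$ and $2\omega'$. We also need
\[
\Omega(y)=\int_0^\pi\frac{d\vartheta}{\sqrt{(y-\Delta\sin^2\vartheta)^2-1}}\,,
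\]
with the branch that behaves as $\pi/y$ at infinity. Its real part is $\omega$ for $y>1$, zero for $\Delta-1<y<1$, and $-\omega$ for $y<\Delta-1$. It is real for $y>1+\Delta$.

Real momenta correspond to the physical interval $1+\Delta\le y\le3+\Delta$. For real $y$ outside it, $\lambda$ and $b$ are real and $|b|<1$. By (\ref{surf}), $|Y|\ge1$ and $Y\notin[y-\Delta,y]$. If in addition $|y|>1$, then (\ref{R}) gives $0<-R^2<1$, and so
\[
w\lambda=1+\frac{(1-w^2)(-R^2)}{1+R^2}>1 .
\]
The right hand side remains finite and larger than $1$ at $y=\pm1$ and $y=\infty$, because $-R^2$ is a Blaschke product in $w$ which equals $1$ at $w=\pm1$ and is positive at $w=0$.

Consequently, outside the physical interval, $Y$ always lies on the real arc from $Y_4$ through $\infty$ to $Y_1$. So $\im v/\omega$ is an integer, constant on each interval between the points $-1$, $\Delta-1$, $1$, $1+\Delta$, $3+\Delta$ and $\infty$. We determine these integers in three steps. We use the sheet of (\ref{curve}) which is cut along $[-1,1]$ and $[y-\Delta,y]$ and has $\zeta\simeq Y^2$ at infinity.

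First, let $1<y<1+\Delta$. Then $Y>y$ and $\zeta>0$. We fix the branch of $v$ by integrating from $1$ to $Y$ below the cut, which gives $\im v=\omega$. When $y$ moves to the left, passing above $1$, the cut leaves this path while $Y$ stays larger than $1$. Hence $\im v=0$ for $\Delta-1<y<1$.

Second, let $y$ move to the right into the physical interval. The integral from $1$ to $y$ becomes $-\omega'+i\omega$. By (\ref{equi}), the remaining part of $v$ is
\[
-2i\int_0^{\Theta(k)}\frac{d\vartheta}{\sqrt{(y-\Delta\sin^2\vartheta)^2-1}}\,.
\]
Thus $\re v=-\omega'$ on the physical interval. Since $\Theta(\pi)=M\pi$, we have for $y>3+\Delta$
\begin{equation}
v=-2iM\Omega+\int_1^\infty\frac{dY}\zeta-\int_Y^\infty\frac{dY}\zeta\,,
\label{vinf}
\end{equation}
where the first path runs below the cut. This gives $\im v=(1-2M)\omega$.

Third, continue (\ref{vinf}) along a large semicircle. Here $Y/y$ tends to a constant larger than $1$. The first path stays on the positive axis, and the second can be taken radial. Hence $v=O(|y|^{-1}\log|y|)$. Both integrals are real for $y<-1$, and they remain real as $y$ passes $-1$. Altogether,
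\begin{equation}
\frac{\im v}\omega=
\begin{cases}
2M,&y<\Delta-1,\\
0,&\Delta-1<y<1,\\
1,&1<y<1+\Delta,\\
1-2M,&y>3+\Delta .
\end{cases}
\label{table}
\end{equation}

The function $\sqrt{c^2-1}=(z^{-1}-z)/2$ is positive to the left of the physical interval, equals $-i\sin k$ on it, and is negative to its right. By Cauchy's theorem, the integrals of $v/\sqrt{c^2-1}$ and $\Omega/\sqrt{c^2-1}$ along the real $y$ axis vanish. Let $I_-$, $I_0$, $I_+$ be the integrals of $\omega\,|c^2-1|^{-1/2}$ over the first, third and fourth interval in (\ref{table}), and let $I_1=\int_0^\pi\omega'\,dk$. The imaginary part of the first identity and the real part of the second read
\[
I_1=2MI_-+I_0+(2M-1)I_+,\qquad I_0=I_-+I_+ .
\]

All four quantities are integrals of the same form,
\[
\frac{dc\;dY}{|(c^2-1)(Y^2-1)\,\xi\,(\Delta-\xi)|^{1/2}},\qquad\xi=c+Y-2 .
\]
The domain of $I_-$ is $\{0<\xi<\Delta,\ Y<-1\}$, and that of $I_+$ is $\{0<\xi<\Delta,\ c<-1\}$. Exchanging $c$ and $Y$ shows that $I_-=I_+$. We arrive at an equation for $\Delta$ alone,
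\begin{equation}
2I_1=(4M+1)\,I_0 .
\label{quant}
\end{equation}

It remains to evaluate the two integrals. The domain of $I_0$ is the triangle $c,Y>1$, $\xi<\Delta$. That of $I_1$ is the triangle $c>-1$, $Y>1$, $\xi<0$. Let $\eK$ and $\eK'$ be the complete elliptic integrals of the first kind, as functions of the modulus, and put $l=|\xi|/(\xi+4)$. At fixed $\xi$, the integration over $c$ gives $4\eK(l)/(\xi+4)$ and $2\eK'(l)/(\xi+4)$, respectively. With $X=\Delta/(\Delta+4)$ we obtain $I_0=\sqrt{1-X}\,\cJ_0$ and $2I_1=\sqrt{1-X}\,\cJ_1$, where
\[
\cJ_0=\int_0^X\frac{\eK(l)\,dl}{\sqrt{l(X-l)}},\qquad
\cJ_1=\int_0^1\frac{\eK'(l)\,dl}{\sqrt{l(X+l)}}\,.
\]

Define a modulus $\kappa\in(0,\sqrt2-1)$ by $X=4\kappa(1-\kappa^2)/(1+\kappa^2)^2$. Then
\begin{equation}
\cJ_0=\frac{\pi^2}2\,{}_3F_2\big(\tfrac14,\tfrac12,\tfrac34;1,1;X^2\big)=2(1+\kappa^2)\,\eK(\kappa)^2 .
\label{J0}
\end{equation}
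The first equality follows by termwise integration. The second is a form of Clausen's identity \cite[Thm.~5.7]{BB}. With $\theta=X\,d/dX$, the corresponding hypergeometric equation is
\[
\theta^3\cJ=X^2(\theta+\tfrac12)(\theta+1)(\theta+\tfrac32)\,\cJ .
\]
Analytic continuation of (\ref{J0}) around $\kappa=1$ shows that its solutions are spanned by $1+\kappa^2$ times $\eK^2$, $\eK\eK'$ and $\eK'^2$.

From $\int_0^1l^{\sigma-1}\eK'(l)\,dl=\frac\pi4\Gamma(\frac\sigma2)^2/\Gamma(\frac{\sigma+1}2)^2$, the Mellin transform of $\cJ_1$ for $0<\re\sigma<\frac12$ is
\[
\hat\cJ(\sigma)=\frac{\sqrt\pi\,\Gamma(\sigma)\Gamma(\frac12-\sigma)\Gamma(\frac\sigma2)^2}{4\,\Gamma(\frac{\sigma+1}2)^2}
=\frac{16^\sigma}{\sigma^3}\Big(1+\frac{\pi^2}4\sigma^2+O(\sigma^3)\Big).
\]
It obeys $\sigma^3\hat\cJ(\sigma)=(\sigma+\frac12)(\sigma+1)(\sigma+\frac32)\hat\cJ(\sigma+2)$, and $\sigma^3\hat\cJ$ has no poles in $-2<\re\sigma<\frac12$. Shifting the inversion contour shows that $\cJ_1$ solves the same differential equation. The pole at $\sigma=0$ gives $\cJ_1=\frac12\log^2(16/X)+\pi^2/4+o(1)$ for $X\to0$. In this limit $\eK=\pi/2$ and $\eK'=\log(16/X)$, up to $O(X^2\log X)$. Therefore
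\begin{equation}
\cJ_1=(1+\kappa^2)\,\big(\tfrac12\eK'^2+\eK^2\big).
\label{J1}
\end{equation}
Inserting (\ref{J0}) and (\ref{J1}) into (\ref{quant}), we find
\begin{equation}
\eK'(\kappa)/\eK(\kappa)=\sqrt{16M+2}\,.
\label{sing}
\end{equation}

So $\kappa$ is a singular modulus, and $(1-\kappa^2)/2\kappa=g^{12}$ with $g=g_{16M+2}$ \cite{Ram,BB}. Then $X=2/(g^{12}+g^{-12})$, that is,
\[
\Delta=\frac8{(g^6-g^{-6})^2}\,.
\]
This is (\ref{main}). Eq.~(\ref{rate}) follows from $g_n^{12}\simeq e^{\pi\sqrt n/2}/8$ and $\Delta\simeq8K_c^2t_M^2$, and (i) is proved.

The two lowest cases provide a check. The known values $g^6+g^{-6}=10$ for $g_{18}$ and $18+4\sqrt{17}$ for $g_{34}$ give $\Delta=1/12$ and $\Delta=(9\sqrt{17}-37)/16$. These correspond to
\[
e^{2K}=2\quad(M=1),\qquad e^{2K}=\frac{5+\sqrt{17}}4\quad(M=2),
\]
which are the critical points of Bethe \cite{Bet} and of Kramers and Wannier \cite{KW,Kik}.

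\subsection{The free energy}

Consider the minimizer at $T_M$, and write $t=t_M\asymp E_0\asymp\sqrt\Delta$. We have $E\asymp k+t$ and $R^2\le1$. By (\ref{eps}) and (\ref{equi}), $E|R|\asymp t\,|\sin\Theta|$. Furthermore
\[
R=\pm\frac{\sin k}{2\sinh\frac{\gamma+\gamma_0}2\,\sinh\frac{\gamma+\gamma_\pi}2}\ \prod_{j\ge2}\frac{\mu_j-E}{\mu_j+E}\,.
\]
The product is bounded by $1$ for $\re E>0$, so its derivative is at most $1/E$ by Cauchy's estimate. With $C$ denoting constants independent of $M$, we conclude that
\begin{equation}
|R|\le\frac{Ct}{k+t},\qquad\Big|\frac{dR}{dk}\Big|\le\frac C{k+t},\qquad\Theta'(0),\ \Theta'(\pi)\le\frac Ct\,.
\label{bounds}
\end{equation}

In particular, for all $0<E<E_\pi$,
\[
\frac{E_\pi-E}{E_\pi+E}\,B^2\le\min(1,Ct^2/E^2).
\]
At any other temperature, rescale the $\mu_j$ in proportion to $E_\pi$, which always lies in $[2^{-1/2},1)$. For $T\le T_c$, (\ref{R}) then gives $R^2\le\min(1,Ct^2/E^2)$. For $T>T_c$ the same bound follows if we start from order $M-1$ and add a factor with $\mu=E_0$, since $t_{M-1}\asymp t_M$. The integrand of (\ref{err}) is at most $4ER^2$, and $E\ge k/C$. Hence, uniformly in $T$,
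\[
\min\cE\le C\int_0^\pi\min(t,t^2/k)\,dk\le C\sqrt M\,e^{-2\pi\sqrt M}.
\]

For the lower bound we take $T=T_c$ and follow Newman's argument \cite{New}. Let $\ell=\pi\sqrt M$. On $\frac12e^{-\ell}<E<\frac12$, the integrand of (\ref{err}) is at least $EB^2/C$, and $dk\asymp dE$. For each factor of $B$, the logarithm of its modulus is negative and has integral $-\pi^2/2$ over $(0,\infty)$ with respect to $dE/E$. Jensen's inequality gives
\[
C\,\cE\ge\int_{e^{-\ell}/2}^{1/2}E^2B^2\,\frac{dE}E\ge\frac\ell4\exp\Big(-\ell-\frac{\pi^2M}\ell\Big)=\frac\pi4\sqrt M\,e^{-2\pi\sqrt M}.
\]
This proves (ii).

\subsection{The coherent anomaly}

Let $M$ be even, and let $m_M$ be the magnetization in the distribution $\psi^2$. It is the magnetization of the central row of the narrower strip. We first find how the pole strength $r$ grows below $T_M$, and then express $m_M$ in terms of $r$. The limit $T\uparrow T_M$ is taken at fixed $M$, and $\Theta$ and $b$ refer to the solution at $T_M$.

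By continuity of $\cE$ and uniqueness, the minimizer converges to the one at $T_M$. In particular $\eta=\nu_1-\gamma_0\to0$. The first maximum of $\eps$ lies in the range $E<\mu_1$, where $R=O(\eta/k)$. Its height is $\delta>\Delta$, so it occurs at $k=O(\eta)$. Since $\eps\le y-1$, it follows that
\[
\delta=\Delta+O(\eta^2).
\]

The other $M$ maxima converge to the non--degenerate maxima $c_i=\cos k_i$ of the solution at $T_M$, where $Y=2-c_i$. Their heights are smooth functions of the parameters, and all of them equal $\delta$. From (\ref{eps}) one has $\partial\log\eps/\partial\log R^2=\sqrt{Y^2-1}/\sinh\gamma$ for $\rho<1$. We differentiate at fixed $\gamma$ and use (\ref{dnu}). To first order,
\begin{equation}
\frac{d\Delta}{\Delta\sqrt{(2-c_i)^2-1}}=-\frac{d\gamma_0+2\eta}{1-c_i}+\frac{d\gamma_\pi}{1+c_i}-\sum_{j\ge2}\frac{2\,d\nu_j}{\hat c_j-c_i}\,,
\label{lin}
\end{equation}
where $\hat c_j$ is the value of $c$ at $E=\mu_j$. The coefficients of $\eta$ and the $d\nu_j$ form an invertible Cauchy matrix. So these increments are $O(T_M-T)$, and the neglected terms are of second order.

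To solve for $\eta$, consider
\[
S(c):=\frac{\tan\Theta}{\sin k}=\frac{1-b}{1+b}\,\frac1{\sqrt{c^2-1}}=\sum_i\frac1{\Theta'(k_i)\,(c-c_i)}\,.
\]
The last form holds because $S$ is rational in $c$, vanishes at infinity, and has the indicated poles. We have $S(\hat c_j)=0$, $S(1)=\Theta'(0)$ and $S(-1)=-\Theta'(\pi)$. Summing (\ref{lin}) with the weights $1/\Theta'(k_i)$ therefore eliminates the $d\nu_j$:
\begin{equation}
2\eta\,\Theta'(0)=-d\Delta\left[\frac L\Delta+\frac{\Theta'(0)}{\sinh\gamma_0}-\frac{\Theta'(\pi)}{\sinh\gamma_\pi}\right],\qquad
L=\frac1\pi\int_0^\pi S(2-\cos\vartheta)\,d\vartheta .
\label{eta}
\end{equation}
By (\ref{bounds}), the bracket equals $(L+O(1))/\Delta$, uniformly in $M$.

At $c=2-\cos\vartheta$, (\ref{surf}) gives
\[
\Big(\frac{1-b}{1+b}\Big)^2=1-\frac\Delta{Y-\cos\vartheta},\qquad|Y|\ge1 .
\]
Hence $S=\vartheta^{-1}[1+O(\vartheta^2+t^2/\vartheta^2)]$ for $t\le\vartheta\le\pi/2$. The remaining ranges contribute $O(1)$ to $L$, since $S$ is positive and decreasing for $c\ge1$ and $S(1)\le C/t$. Thus $L=\pi^{-1}\log t^{-1}+O(1)$. Combining (\ref{r}) and (\ref{eta}) with $d\Delta/dT\asymp t/T_c$, we find for large $M$
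\begin{equation}
\lim_{T\uparrow T_M}\frac{r\,T_c}{T_M-T}\asymp\log t^{-1}.
\label{slope}
\end{equation}

We turn to the magnetization. By Wick's theorem, the spin correlation along the row is a Toeplitz determinant with symbol $e^{i\varphi}$, where $\varphi=2\arctan u$ \cite{SML}. For the ordered type, $\varphi=\sum_n\varphi_n\sin nk$ is analytic and periodic. The strong Szeg\H{o} limit theorem, as used in \cite{MPW}, then gives
\begin{equation}
\log m_M^2=-\frac14\sum_{n\ge1}n\,\varphi_n^2 .
\label{szego}
\end{equation}

By (\ref{D}), $u=Q_1(c)\sin k/Q_0(c)$, with polynomials that depend continuously on $T$ and the $\mu_j$. At $T_M$, the Laurent polynomial $Q_0+iQ_1\sin k$ has a simple zero at $z=1$ and no other zero on the unit circle. Just below $T_M$ this zero moves to a real point $z_1$, and
\[
e^{i\varphi}=\frac{1-z_1/z}{1-z_1z}\;e^{i\tilde\varphi}.
\]
As $T\uparrow T_M$, the function $\tilde\varphi$ converges uniformly in a complex neighbourhood of the circle. Since $u'(0)>0$, we have $z_1<1$ and $1-z_1\simeq1/u'(0)$. The definition of $R$ gives $1/u'(0)\simeq r$, because $u_\infty$ has a pole at $k=0$. Inserting $\varphi_n=2z_1^n/n+\tilde\varphi_n$ into (\ref{szego}) yields
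\begin{equation}
m_M^2\simeq2r\,\exp\Big(-\sum_n\tilde\varphi_n-\frac14\sum_nn\,\tilde\varphi_n^2\Big),
\label{mag}
\end{equation}
where now $\tilde\varphi=\varphi-\pi+k$ is evaluated at $T_M$.

The angle $2\arctan u_\infty$ is the argument of $-z^{-1}(1-e^{-\gamma_0}z)(1-e^{-\gamma_\pi}z)$, as one reads off from $V$. Therefore
\[
\tilde\varphi_n=-\frac{e^{-n\gamma_0}+e^{-n\gamma_\pi}}n-F_n,\qquad
F(k):=2\arctan R=\sum_nF_n\sin nk .
\]
Without the $F_n$, the exponent in (\ref{mag}) equals $\frac34\log t^{-1}+O(1)$. It remains to show that the $F_n$ change it by a bounded amount.

The terms linear in $F_n$ have the form $\sum_n\alpha^nF_n$ with $0<\alpha\le1$. Each is at most $C\int_0^\pi|R|\,dk/k$ in modulus. This is bounded, because $|R|\le C\min(k/t,t/k)$ by (\ref{bounds}).

The quadratic term $\sum nF_n^2$ is comparable to the double integral of $|F(k)-F(k')|^2/d^2$ over the circle, where $d$ is the distance between $k$ and $k'$. For $|k|\le|k'|$, (\ref{bounds}) gives $|F(k)-F(k')|\le C\min(t,d)/(|k|+t)$. The double integral is thus at most $C\int t\,(|k|+t)^{-2}\,dk$, which is again bounded.

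Eqs.~(\ref{slope}) and (\ref{mag}) now give $\bar m_M^2\asymp t^{-3/4}\log t^{-1}$. This proves (iii).

\section{Conclusions}

Open strips yield a convergent variational sequence once the PB inequality is replaced by the Rayleigh--Ritz inequality. The row--dependent couplings, which all equal $J$ at the PB optimum \cite{FK}, then become non--trivial. The spurious singularity disappears, and $T_M$ approaches $T_c$ faster than any power of $M$. The approximations of Bethe and of Kramers and Wannier give the first two members of a family of critical points determined by singular moduli.

CAM predicts $\bar m_M\sim t_M^{\beta-1/2}$. Eq.~(\ref{cam}) confirms this with $\beta=1/8$, without any scaling hypothesis. It also shows that the pure power law does not hold, although the exact magnetization has no logarithmic factor at leading order. A fit of finitely many approximants to a pure power will therefore be biased.

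Our optimum is taken over the strips of Sec.~2.1. General matrix product vectors of the same bond dimension are expected to be more accurate for large $M$ \cite{Tag,FC}, and we make no claim about them. We expect our approximants to coincide with the free fermion solutions studied by Tsang, but we have neither proved nor used this. The coherent anomaly of the susceptibility requires a bulk field, which destroys the free fermion structure, and it remains open.

\end{document}
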